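\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\setlist{nolistsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Short proofs of two theorems on point-flat incidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We derive Lund's upper bound on the number of rich nondegenerate $k$-flats from the Szemer\'edi--Trotter theorem by a short induction, and do the same for his strengthening of Beck's theorem on spanned $k$-flats.
\end{abstract}

\section{Introduction}

Fix a set $P$ of $n$ points in a real affine space of any dimension.
A \emph{$k$-flat} is an affine subspace of dimension $k$.
We call a flat \emph{$r$-rich} when $r$ or more points of $P$ lie on it, and \emph{spanned} by $P$ when it is the affine hull of a subset of $P$.
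Lund \cite{lundTwo} proved an upper bound on the number of rich $k$-flats and a lower bound on the number of spanned ones.
We give simpler proofs of both.
The only incidence result that we assume is the following \cite{st}.

\begin{theorem}[Szemer\'edi, Trotter]\label{th:st}
For real $r>0$, the set $P$ spans $O(n^2r^{-3}+nr^{-1})$ lines that are $r$-rich.
\end{theorem}

The usual statement has $r\ge2$; for smaller $r$ the trivial bound $n^2$ suffices.

Nothing similar holds for all rich $k$-flats when $k\ge2$, since every flat through a rich line is rich.
Elekes and T\'oth \cite{et} dealt with this by counting only the $k$-flats $\Lambda$ that are \emph{$\alpha$-nondegenerate}, meaning that no $(k-1)$-flat in $\Lambda$ contains more than $\alpha|P\cap\Lambda|$ points of $P$.
They obtained the bound below for $k=2$, and for larger $k$ when $\alpha$ is smaller than a constant $\beta_k$.
Do \cite{do} allowed any $\alpha<1/k$, and Lund \cite{lundTwo} removed the restriction.

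\begin{theorem}[Lund]\label{th:main}
Let $r>k\ge1$ be integers and let $0<\alpha<1$.
The number of $k$-flats that are $r$-rich and $\alpha$-nondegenerate is
\[
O_{\alpha,k}\left(n^{k+1}r^{-k-2}+n^kr^{-k}\right).
\]
\end{theorem}

Lund's proof, the only earlier one that we know, has three layers.
The first is a theorem of Elekes and T\'oth on \emph{saturated} $k$-flats, those whose $m$ points span $\Omega(m^k)$ flats of dimension $k-1$.
The second is a theorem of Do \cite{do} and Lund \cite{lundEss}, which shows that an unsaturated flat has most of its points on flats of small total dimension.
The third is a structural analysis and count of the nondegenerate flats of this last kind.

Our proof uses none of the three, and treats all flats alike.
We project from one point at a time, measuring richness by distinct points and nondegeneracy with multiplicity.
Nondegeneracy then survives every projection, and the weak Dirac theorem, a standard consequence of Theorem~\ref{th:st}, supplies many projections that preserve richness up to a constant factor.
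The whole induction is the proof of Proposition~\ref{prop:main}.
It also shows that the implied constant in Theorem~\ref{th:main} is $O_k((1-\alpha)^{1-k})$.

The second theorem concerns spanned flats.
Beck \cite{beck} showed that $P$ spans $\Omega_k(n^{k+1})$ flats of dimension $k$ unless some $k$-flat contains a fixed fraction, depending on $k$, of its points.
Lund \cite{lundTwo} refined this as follows.

\begin{theorem}[Lund]\label{th:beck}
For every integer $k\ge1$ and every $0<\varepsilon<1$ there is $\gamma=\gamma(k,\varepsilon)>0$ for which one of the following is true:
\begin{enumerate}
\item some $k$-flat contains at least $(1-\varepsilon)n$ points of $P$;
\item some $(k-1)$-flat contains at least $(1-\varepsilon)n/2$ points of $P$;
\item $k$ is odd, and some $k$ lines together contain at least $(1-\varepsilon)n$ points of $P$;
\item $P$ spans at least $\gamma n^{k+1}$ flats of dimension $k$.
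\end{enumerate}
\end{theorem}

This is the quantified form of the statement in \cite{lundTwo}: along a sequence of sets spanning $o(n^{k+1})$ flats of dimension $k$, one of the first three alternatives holds with $\varepsilon=o(1)$.
Lund deduces it from the theorem of Do and Lund mentioned above.
In Section~\ref{sec:beck} we prove the form of that theorem that is needed, again by projecting from a point.
Section~\ref{sec:main} does not depend on this.

Several ingredients come from earlier work.
Induction by projection appears in \cite{lundEss}, and in the continuum setting in work of Bright, Ortiz and Zakharov \cite{boz}.
Lund \cite{lundTwo} keeps multiplicities after a projection, and bounds the number of nondegenerate flats of a multiset by counting ordered bases.
Campbell, Kroeker and Lund \cite{ckl} project from a point given by the weak Dirac theorem, in an induction for a problem on red and blue points.
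Further debts are noted where they occur.

Both proofs apply unchanged over $\mathbb{C}$, where Theorem~\ref{th:st} is due to T\'oth \cite{toth} and Zahl \cite{zahl}.

\section{Projective geometry and spanned lines}

We regard all points and flats as lying in a real projective space, whose dimension we may take to be larger than $k$.
Theorem~\ref{th:st} holds there, by generic projection to a plane.
The empty set is a flat of dimension $-1$.

The lines through a point $p$ are the points of a projective space of one dimension less.
The \emph{projection} $\pi_p$ sends each $q\ne p$ to the line $pq$.
It gives an inclusion-preserving bijection from the $j$-flats through $p$ to the $(j-1)$-flats of the new space.
If $M$ is a multiset of points, then $\pi_p(M)$ is the multiset obtained by discarding the copies of $p$ and projecting the rest.
Points of a multiset are counted with multiplicity unless we say \emph{distinct}.

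For $s>0$, call a nonempty flat $\Lambda$ \emph{$s$-robust} for $M$ if, for each proper subflat $\Gamma$ of $\Lambda$, at least $s$ points of $M$ lie in $\Lambda\setminus\Gamma$.
Such a flat is spanned by $M$.
If $\dim\Lambda\ge1$ and $p\in\Lambda$, then
\begin{equation}\label{eq:robust}
\Lambda\text{ is $s$-robust for }M\quad\Longrightarrow\quad\pi_p(\Lambda)\text{ is $s$-robust for }\pi_p(M).
\end{equation}
Indeed, a proper subflat of $\pi_p(\Lambda)$ is the image of a proper subflat $\Gamma$ of $\Lambda$ through $p$, and the points of $\Lambda\setminus\Gamma$ project into $\pi_p(\Lambda)\setminus\pi_p(\Gamma)$.

The next two lemmas are classical \cite{beck,st}.
We include their proofs for completeness.

\begin{lemma}\label{lem:pairs}
There is an absolute constant $A\ge1$ with the following property.
For any set $Q$ of $m$ points and any $a,b>0$, at most $A(m^2/a+mb)$ ordered pairs of distinct points of $Q$ span a line $\ell$ with $a<|Q\cap\ell|\le b$.
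\end{lemma}

\begin{proof}
By Theorem~\ref{th:st}, the lines with $t<|Q\cap\ell|\le2t$ account for $O(m^2/t+mt)$ pairs.
Sum over those $t\in\{a,2a,4a,\dots\}$ that are less than $b$.
\end{proof}

\begin{lemma}[Weak Dirac theorem]\label{lem:dirac}
There is an absolute constant $0<c<1$ such that every finite noncollinear set $Q$ has a point lying on at least $c|Q|$ lines spanned by $Q$.
\end{lemma}

\begin{proof}
Let $m=|Q|$, and let $D$ be the largest number of spanned lines through a point of $Q$.
No line contains more than $D$ points of $Q$, since its points are joined to a point of $Q$ off the line by different lines.
At most $amD$ ordered pairs span a line with at most $a$ points.
Lemma~\ref{lem:pairs}, with $a=4A$ and $b=D$, therefore gives
\[
m^2/2\le m(m-1)\le 4AmD+m^2/4+AmD,
\]
so $D\ge m/(20A)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{An example with $k=3$}

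The following example shows the role of multiplicities; the proof does not rely on it.
Let $\Lambda$ be a $3$-flat whose $r$ points are divided equally between two skew lines.
These points span only $r$ planes, so $\Lambda$ is far from saturated.

Project from one of the points on the first line.
The second line keeps its $r/2$ distinct points, and the rest of the first collapses to a point $x$.
As a set, the image is almost collinear, and $x$ is the only one of its points from which a second projection gives a rich line.
However, $x$ has multiplicity $r/2-1$.
So $\Omega(r^2)$ ordered pairs of points of $P$ project $\Lambda$ to an $(r/2)$-rich line.
Applying Theorem~\ref{th:st} for each of at most $n^2$ pairs bounds the number of such flats by $O((n/r)^2(n^2r^{-3}+nr^{-1}))$, as desired.

\subsection{The general case}

\begin{proposition}\label{prop:main}
Let $k\ge1$ be an integer, let $0<s\le r$ be real, and let $M$ be a multiset of at most $n$ points.
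The number of $k$-flats that are $s$-robust for $M$ and contain at least $r$ distinct points of $M$ is $O_k(B_k)$, where
\[
B_k=\left(\frac{n^2}{r^3}+\frac nr\right)\left(\frac ns\right)^{k-1}.
\]
\end{proposition}

\begin{proof}
We use induction on $k$.
The case $k=1$ is Theorem~\ref{th:st}, applied to the distinct points of $M$.
Let $k\ge2$, and let $\Lambda$ be one of the $N$ flats being counted.
Say that a point $p$ of $M$ is \emph{good for $\Lambda$} if $p\in\Lambda$ and $\pi_p(\Lambda)$ contains at least $cr/2$ distinct points of $\pi_p(M)$, with $c$ as in Lemma~\ref{lem:dirac}.

At least $s/2$ points of $M$, counted with multiplicity, are good for $\Lambda$.
Suppose not, and let $Q$ be the set of points of $M$ in $\Lambda$ that are not good.
Then $|Q|\ge r-s/2\ge r/2$.
Also $Q$ is not collinear, since otherwise its span would be a proper subflat of $\Lambda$ missing fewer than $s$ points.
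By Lemma~\ref{lem:dirac}, some point of $Q$ lies on at least $cr/2$ lines spanned by $Q$.
That point is good, a contradiction.

Now fix a point $p$ of $M$.
If $p$ is good for $\Lambda$, then the $(k-1)$-flat $\pi_p(\Lambda)$ contains at least $cr/2$ distinct points of $\pi_p(M)$.
By \eqref{eq:robust} it is $s$-robust, and hence $(cs/2)$-robust, for $\pi_p(M)$.
Since $\pi_p(\Lambda)$ determines $\Lambda$, the inductive hypothesis with parameters $cr/2$ and $cs/2$ shows that $p$ is good for $O_k(B_{k-1})$ flats.

Counting the pairs $(p,\Lambda)$ with $p$ good for $\Lambda$, with multiplicity, gives $Ns/2\le n\cdot O_k(B_{k-1})$.
Thus $N=O_k(B_k)$.
\end{proof}

An $r$-rich, $\alpha$-nondegenerate flat is $(1-\alpha)r$-robust for $P$.
Taking $M=P$ and $s=(1-\alpha)r$, we find that the number of such $k$-flats is
\[
O_k\left((1-\alpha)^{1-k}\left(n^{k+1}r^{-k-2}+n^kr^{-k}\right)\right).
\]
This proves Theorem~\ref{th:main}.

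\section{Proof of Theorem \ref{th:beck}}\label{sec:beck}

A \emph{$k$-cover} is a family, possibly empty, of flats of positive dimension whose dimensions sum to at most $k$.
We first give a new proof of the following result of Do \cite{do} and Lund \cite{lundEss}.

\begin{proposition}[Do, Lund]\label{prop:cover}
For every integer $k\ge0$ and every $0<\varepsilon<1$ there is $\gamma>0$ with the following property.
If $P$ is a set of at most $n$ points, then either $P$ spans at least $\gamma n^{k+1}$ flats of dimension $k$, or some $k$-cover misses at most $\varepsilon n$ points of $P$.
\end{proposition}

\begin{proof}
If $|P|\le\varepsilon n$, the empty cover works.
This settles the case $k=0$, with $\gamma=\varepsilon$.
It also lets us assume that $|P|=n$, at the cost of a factor $\varepsilon^{k+1}$ in $\gamma$.
Let $k\ge1$, and assume the result for $k-1$.
We may suppose that $n$ is large in terms of $k$ and $\varepsilon$, because a set that spans no $k$-flat lies in one.
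Put $a=16A/\varepsilon$ and $\delta=\varepsilon/(32Ak^2)$; in particular, we may suppose that $\delta n>1$.

We begin by choosing the centres of projection.
Let $\mathcal R$ be the set of flats of dimension at most $k$ that are $\delta n$-robust for $P$.
It contains no single point, and it contains every line with more than $2\delta n$ points of $P$.
Choosing points one at a time, each outside the span of the previous ones, shows that a $j$-flat in $\mathcal R$ is spanned by at least $(\delta n)^{j+1}$ ordered $(j+1)$-tuples from $P$.
Hence $|\mathcal R|\le k\delta^{-k-1}$.
At most $2^{|\mathcal R|}$ points are intersections of members of $\mathcal R$, and every other point $p$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item the members of $\mathcal R$ through $p$ contain a common line.
\end{enumerate}
Call a line \emph{medium} if it has more than $a$ and at most $2\delta n$ points of $P$.
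By Lemma~\ref{lem:pairs}, at most $\varepsilon n^2/8$ ordered pairs span medium lines.
So at least half of the points $p\in P$ satisfy:
\begin{enumerate}[label=(\roman*),start=2]
\item at most $\varepsilon n/4$ other points of $P$ are joined to $p$ by medium lines.
\end{enumerate}
As $n$ is large, the set $S$ of points of $P$ satisfying both (i) and (ii) has $|S|\ge n/3$.
For each $p\in S$, apply the inductive hypothesis to the set $P_p$ of distinct points of $\pi_p(P)$, with $\varepsilon'=\varepsilon/(4a)$ and the corresponding constant $\gamma'$.

\medskip
\noindent\emph{Case 1: for every $p\in S$, the set $P_p$ spans at least $\gamma'n^k$ flats of dimension $k-1$.}
Let $\mathcal F_p$ be the set of $k$-flats through $p$ that are spanned by $P$, so that $\gamma'n^k\le|\mathcal F_p|\le n^k$ for $p\in S$.
We control repetitions as in \cite[Section 3]{do}.
A member of $\mathcal F_p$ through a second point $q\in P$ is spanned by $p$, $q$ and $k-1$ further points, so $q$ lies on at most $n^{k-1}$ members.
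Thus $\sum_{\Lambda\in\mathcal F_p}|P\cap\Lambda|\le2n^k$.
By the Cauchy--Schwarz inequality, the number of spanned $k$-flats is
\[
\sum_{p\in P}\sum_{\Lambda\in\mathcal F_p}\frac1{|P\cap\Lambda|}
\ \ge\ \sum_{p\in S}\frac{|\mathcal F_p|^2}{2n^k}
\ \ge\ \frac{(\gamma')^2}{6}\,n^{k+1}.
\]

\medskip
\noindent\emph{Case 2: for some $p\in S$, a $(k-1)$-cover misses at most $\varepsilon'n$ points of $P_p$.}
This cover is the image of flats $W_1,\dots,W_m$ through $p$, with $m\le k-1$ and $\sum_i(\dim W_i-1)\le k-1$.
Add to these all lines through $p$ with more than $2\delta n$ points of $P$.
If a point $q\ne p$ of $P$ is still uncovered, then either $pq$ is medium, or $pq$ has at most $a$ points and is one of the $\varepsilon'n$ or fewer uncovered points of $P_p$.
By (ii), at most $\varepsilon n/4+a\varepsilon'n+1=\varepsilon n/2+1$ points of $P$ are uncovered.

As long as some $W_i$ is nonempty and not in $\mathcal R$, replace it by a proper subflat that misses fewer than $\delta n$ of its points.
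Each $W_i$ is replaced at most $k+1$ times, so in all we lose at most $k^2\delta n\le\varepsilon n/32$ points.
Discard the empty flats.
What remains is a family contained in $\mathcal R$ that misses at most $\varepsilon n$ points of $P$.

Let $\mathcal G_1$ consist of its members through $p$, and $\mathcal G_2$ of the others.
Each member of $\mathcal G_2$ is a proper subflat of the $W_i$ from which it came, and each added line $\ell$ has $\dim\ell-1=0$.
Therefore
\[
\sum_{W\in\mathcal G_1}(\dim W-1)+\sum_{W\in\mathcal G_2}\dim W\le k-1.
\]
By (i), the members of $\mathcal G_1$ share a line, so their span has dimension at most $1+\sum_{W\in\mathcal G_1}(\dim W-1)$.
Replacing $\mathcal G_1$, if it is nonempty, by this span gives the required $k$-cover.
\end{proof}

To finish, we split the cover into two parts, as Lund does in \cite{lundTwo}.
Taking the largest flats first shortens the calculation.

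\begin{proof}[Proof of Theorem \ref{th:beck}]
If the fourth alternative fails, Proposition~\ref{prop:cover} gives flats $\Gamma_1,\dots,\Gamma_m$, of dimensions $d_1\ge\dots\ge d_m\ge1$ with $\sum_i d_i\le k$, that contain at least $(1-\varepsilon)n$ points of $P$.
If $d_1=k$, the first alternative holds, so assume that $d_1<k$.

Give $\Gamma_i$ the weight $d_i+1$.
Any family of total weight at most $k$ lies in a $(k-1)$-flat.
Place the flats, in order, into two bins of capacity $k$.
If they all fit, then one bin accounts for at least half of the covered points, and the second alternative holds.
Otherwise some $\Gamma_j$, with $j\ge2$, is the first to fit in neither bin.
Each bin then has weight at least $k-d_j$, so
\[
2(k-d_j)\le\sum_{i<j}(d_i+1)\le2\sum_{i<j}d_i\le2(k-d_j).
\]
Equality holds throughout.
Hence $d_1=1$, all the flats are lines, and each bin has weight exactly $k-1$.
A line has weight $2$, so $k$ is odd and the third alternative holds.
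\end{proof}

\end{document}
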